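\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{Inert drift system in a viscous fluid: Exact tail asymptotics, extremes and rate of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A massive particle falls under gravity $g$ through a fluid of viscosity $\gamma$ and is pushed upward by collisions with a Brownian particle. Banerjee and Brown gave upper and lower bounds on the stationary tails of its velocity and of the gap between the particles, with exponents that differ by factors of $32$ and $128$. We determine these tails up to asymptotic equivalence for all $\gamma,g>0$. The gap has a purely exponential tail with rate $2g/\gamma$. The velocity has a Gaussian upper tail with the prefactor $y^{-(2+3\gamma)/(1+2\gamma)}$, and a power-law lower tail with a logarithmic correction. We also obtain a joint Gumbel limit for the running maxima and exact integral tests for the paths. Finally, we show that the exponential rate of convergence in total variation never exceeds $g^2/(2\gamma^2)$, and equals this value when $g$ is small.
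\end{abstract}

\tableofcontents

\section{Introduction and summary of results}

We consider an inert particle with position $S_t$ and velocity $V_t$, and a Brownian particle with position $X_t\le S_t$ which is reflected off it. Collisions accelerate the inert particle in proportion to their local time $L_t$, while gravity and viscous drag act against them:
\[
dX_t=dB_t-dL_t,\qquad dV_t=-(\gamma V_t+g)\,dt+dL_t,\qquad dS_t=V_t\,dt .
\]
Here $\gamma,g>0$, $B$ is a standard Brownian motion, and $V_0>-g/\gamma$. The process $L$ is continuous and non-decreasing, and grows only when the gap $H_t=S_t-X_t$ is zero.

The model with $g=\gamma=0$ is due to Knight \cite{knight}; see \cite{white,bass} for related processes with inert drift. For $g>0$ and $\gamma=0$, Banerjee, Burdzy and Duarte \cite{grav} found that $(H,V)$ has a stationary density proportional to $e^{-2gh-(v+g)^2}$, and they computed the almost sure growth constants of $H$ and $V$. The product form persists for several Brownian particles without viscosity \cite{atlas}. For $\gamma>0$ no formula is known. Banerjee and Brown \cite{BB} proved in this case that $(H,V)$ converges exponentially fast, at an unspecified rate, to a unique stationary distribution $\pi$. Using renewal methods from \cite{grav} and from work on the join-the-shortest-queue diffusion \cite{queue}, they showed for large $y$ and $x$ that
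\begin{equation}\label{old}
\begin{gathered}
C^{-1}e^{-4(1+\gamma)\left(y+\frac g{1+\gamma}\right)^2}\le\pi(V>y)\le Ce^{-\frac{1+\gamma}8\left(y+\frac g{1+\gamma}\right)^2},\\
C^{-1}e^{-4gx/\gamma}\le\pi(H>x)\le Ce^{-gx/(32\gamma)} .
\end{gathered}
\end{equation}
They also placed $\limsup V_t/\sqrt{\log t}$ between $1/\sqrt{2(1+\gamma)}$ and $2/\sqrt{1+\gamma}$, and $\limsup H_t/\log t$ between $\gamma/(2g)$ and $16\gamma/g$. To our knowledge these are still the best bounds for $\gamma>0$.

In this article we replace \eqref{old} by asymptotic equivalences, valid for all parameter values (Theorems \ref{thm:vel} and \ref{thm:gap}). We describe the extremes of the paths with the same precision, both in law and almost surely (Theorems \ref{thm:gumbel} and \ref{thm:test}). We also bound the rate of convergence from above for all parameters, and identify it when gravity is weak (Theorem \ref{thm:rate}).

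As in \cite{grav,queue,BB}, we cut the path at returns to a point of the boundary $\{H=0\}$. We do this at every velocity level, and we apply It\^o's formula over a whole renewal interval instead of estimating its pieces. The main new ingredient is an explicit subharmonic function, \eqref{F} below, which satisfies the boundary condition exactly and is so nearly harmonic that its image under the generator is $\pi$-integrable. Its growth determines the velocity tail, including the polynomial factor.

The article is organized as follows. The results are stated in Subsections \ref{mr1} and \ref{mr2}. Section \ref{sec:renewal} represents $\pi$ through level crossings. Sections \ref{sec:gap} and \ref{sec:vel} treat the tails of the gap and of the velocity. Section \ref{sec:fluc} concerns path fluctuations, and Section \ref{sec:rate} the rate of convergence.

\subsection{Notation}

We use the constants
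\[
k=1+\gamma,\quad \ell=1+2\gamma,\quad \kappa=\frac k\gamma,\quad \beta=\frac\gamma\ell,\quad \mu=\frac g\gamma,\quad m=\frac\mu k,\quad \lambda_0=\frac{\mu^2}2,
\]
and the processes
\[
U=V+\mu,\qquad N=U-m=V+\frac gk,\qquad Y=H+\frac U\gamma,\qquad Z=N-H .
\]
The state is $\xi_t=(H_t,U_t)\in[0,\infty)\times(0,\infty)$, and $P^t$ is its transition kernel. We write $\PP_\pi,\E_\pi$ for the stationary process and $\PP_u,\E_u$ for the process started from $\xi_0=(0,u)$. The relation $f\sim f'$ means $f/f'\to1$, and $\|\cdot\|_{TV}$ is the supremum of the absolute value of a signed measure over Borel sets. The letter $C$ denotes finite positive constants which may depend on $\gamma,g$ and may change between lines.

\subsection{System properties}

In this notation,
\begin{equation}\label{system}
\begin{aligned}
dH_t&=(U_t-\mu)\,dt-dB_t+dL_t, & dU_t&=-\gamma U_t\,dt+dL_t,\\
dY_t&=-\mu\,dt-dB_t+\kappa\,dL_t, & dZ_t&=-kN_t\,dt+dB_t .
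\end{aligned}
\end{equation}
We take three facts from \cite[Theorems 2.1, 1.2, 1.3 and 1.6]{BB}.
\begin{enumerate}
\item[(P1)] For every $\mu\ge0$ the system has a pathwise unique strong solution. It is strong Markov, and $L_t=\sup_{s\le t}\big(B_s-H_0-\int_0^s(U_r-\mu)\,dr\big)^+$.
\item[(P2)] For $\mu>0$ there is a unique stationary law $\pi$, and $\|P^t(\xi_0,\cdot)-\pi\|_{TV}\to0$ for every $\xi_0$. Consequently the ergodic theorem holds almost surely from every initial state.
\item[(P3)] The upper bounds in \eqref{old} hold. In particular $\E_\pi H<\infty$ and $\E_\pi e^{\theta U}<\infty$ for all $\theta$.
\end{enumerate}
While $H>0$, the process $U$ decays exponentially at rate $\gamma$. Hence $U$ can reach a level from below only at a time when $H=0$. By the occupation times formula, $\{t:H_t=0\}$ has Lebesgue measure zero. For $f(h,u)$ twice continuously differentiable in $h$ and once in $u$, It\^o's formula reads
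\begin{equation}\label{ito}
df(\xi_t)=\A f(\xi_t)\,dt+Df(0,U_t)\,dL_t-\partial_hf(\xi_t)\,dB_t ,
\end{equation}
where $\A=\frac12\partial_h^2+(u-\mu)\partial_h-\gamma u\,\partial_u$ and $D=\partial_h+\partial_u$.

\subsection{Main results: Tail asymptotics for the stationary measure}\label{mr1}

\begin{theorem}\label{thm:vel}
For all $\gamma,g>0$ there are constants $C_V,C_-\in(0,\infty)$ such that the following hold.
\begin{enumerate}
\item[(a)] As $y\to\infty$,
\[
\pi(V>y)\sim C_V\,y^{-\frac{2+3\gamma}{1+2\gamma}}\exp\Big\{-(1+\gamma)\Big(y+\frac g{1+\gamma}\Big)^2\Big\}.
\]
Moreover, $V$ has a density $p_V$ with $p_V(y)\sim2(1+\gamma)\,y\,\pi(V>y)$, and the conditional law of $yH$ given $V=y$ converges weakly to the exponential law with rate $2\gamma$.
\item[(b)] As $u\downarrow0$,
\[
\pi\Big(V\le-\frac g\gamma+u\Big)\sim C_-\,u^{g^2/(2\gamma^3)}\Big(\log\frac1u\Big)^{-3/2}.
\]
\end{enumerate}
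\end{theorem}

The density and the conditional laws in (a) are the versions given by \eqref{rice}.

\begin{theorem}\label{thm:gap}
For all $\gamma,g>0$, with $C_H=(k/\mu)\,\E_\pi\big[Ue^{2\mu U/\gamma}\big]$,
\[
\pi(H>x)\sim C_He^{-2gx/\gamma}\quad\text{as }x\to\infty,\qquad \pi(H>x)\le C_He^{-2gx/\gamma}\quad\text{for all }x\ge0 .
\]
\end{theorem}

The constant $C_V$ is also the stationary expectation of an explicit function; see \eqref{Cstar} and \eqref{rhoasym}. We do not have closed forms for $C_V$, $C_H$ or $C_-$.

\begin{remark}
It was observed in \cite{BB} that the limit $\gamma\to0$ is singular for the gap. Theorem \ref{thm:vel} shows that it is singular for the velocity as well. The density $p_V$ carries the factor $y^{-k/\ell}$, which tends to $y^{-1}$ as $\gamma\to0$, whereas the density for $\gamma=0$ is exactly Gaussian. Here is a heuristic for the exponent, which the proof does not use. The process $Z$ is an Ornstein--Uhlenbeck process with the additional drift $-kH$. During a climb to a high level, $H$ is roughly exponential with mean $1/(2\ell Z)$. A drift $-kz-k/(2\ell z)$ produces the density $z^{-k/\ell}e^{-kz^2}$.
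\end{remark}

\subsection{Main results: Path fluctuations and rate of convergence}\label{mr2}

Let $M^V_t=\max_{s\le t}(V_s+g/k)$, $M^H_t=\max_{s\le t}H_s$ and $C_*=2\gamma k^2C_V/\ell$.

\begin{theorem}\label{thm:gumbel}
For all $\gamma,g>0$ and every initial state, the pair
\[
\Big(k(M^V_t)^2-\log t-\frac\beta2\log\frac{\log t}k-\log C_*,\quad 2\mu M^H_t-\log t-\log(2\mu^2C_H)\Big)
\]
converges in law as $t\to\infty$ to two independent variables, each with distribution function $\exp(-e^{-z})$.
\end{theorem}

\begin{theorem}\label{thm:test}
Let $\gamma,g>0$, and let $\phi$ be positive and non-decreasing with $\phi(t)\to\infty$. From every initial state:
\begin{enumerate}
\item[(a)] the event that $V_t+g/k>\phi(t)$ for arbitrarily large $t$ has probability $0$ or $1$ according as $\int^\infty\phi(t)^\beta e^{-k\phi(t)^2}dt$ converges or diverges;
\item[(b)] the event that $H_t>\phi(t)$ for arbitrarily large $t$ has probability $0$ or $1$ according as $\int^\infty e^{-2\mu\phi(t)}dt$ converges or diverges.
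\end{enumerate}
In particular, almost surely,
\[
\limsup_{t\to\infty}\frac{V_t}{\sqrt{\log t}}=\frac1{\sqrt{1+\gamma}},\qquad \limsup_{t\to\infty}\frac{H_t}{\log t}=\frac\gamma{2g},
\]
and, to the next order,
\[
\limsup_{t\to\infty}\frac{k(V_t+g/k)^2-\log t}{\log\log t}=1+\frac\gamma{2(1+2\gamma)},\qquad \limsup_{t\to\infty}\frac{2\mu H_t-\log t}{\log\log t}=1 .
\]
\end{theorem}

\begin{theorem}\label{thm:rate}
\begin{enumerate}
\item[(a)] For all $\gamma,g>0$ and every $\xi_0$,
\[
\liminf_{t\to\infty}\,t^{3/2}e^{g^2t/(2\gamma^2)}\,\|P^t(\xi_0,\cdot)-\pi\|_{TV}>0 .
\]
\item[(b)] For every $\gamma>0$ there is $g_0(\gamma)>0$ such that, if $0<g\le g_0(\gamma)$, then
\[
\|P^t(\xi_0,\cdot)-\pi\|_{TV}\le Ce^{\mu Y_0}e^{-g^2t/(2\gamma^2)}\qquad\text{for all $\xi_0$ and $t\ge0$.}
\]
\end{enumerate}
Thus for $g\le g_0(\gamma)$ the exact exponential rate of convergence is $g^2/(2\gamma^2)$.
\end{theorem}

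Part (b) is our only result with a restriction on the parameters. We do not determine the rate for large $g$.

\section{Renewal structure and representation of the stationary measure}\label{sec:renewal}

For a level $u>0$ define
\[
\sigma=\sigma_u=\inf\{t\ge0:U_t<u\},\qquad \zeta=\zeta_u=\inf\{t>\sigma:U_t=u\}.
\]

\begin{lemma}\label{lem:cycle}
From every initial state, almost surely, $\sigma<\zeta<\infty$ and $\xi_\zeta=(0,u)$. If $U_0\ge u$, then $H_\sigma>0$ almost surely. Moreover $\E_u\zeta<\infty$.
\end{lemma}

\begin{proof}
Under $\PP_u$, (P1) gives $U_t-u\ge\sup_{s\le t}B_s-Kt$ for $t\le1$, with a finite random $K$. Since $t^{-1}\sup_{s\le t}B_s\to\infty$ almost surely as $t\downarrow0$, we have $U_t>u$ for all small $t>0$. Suppose now that $U_0\ge u$, $\sigma<\infty$ and $H_\sigma=0$. Then $\xi_\sigma=(0,u)$, and the strong Markov property contradicts the definition of $\sigma$. So $H_\sigma>0$ on $\{\sigma<\infty\}$, and $U$ decreases strictly just after $\sigma$. Thus $\zeta>\sigma$, which is also clear if $U_0<u$. If $\zeta<\infty$, then $U$ reaches $u$ from below at time $\zeta$, so $H_\zeta=0$. Iterating $\zeta$ therefore produces a renewal sequence, which a priori might terminate.

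From any state, $U_1>u$ has positive probability, because $U_1\ge e^{-\gamma}L_1$ and $\kappa L_1\ge B_1-Y_0$. From any state with $H_0>0$ and for any $t$, there is a positive probability that $H$ stays positive on $[0,t]$, in which case $U_t=U_0e^{-\gamma t}$. Hence $\pi(U<u)>0$, and $\PP_\pi(U_0<u<U_1)>0$. By (P2), the set of $s$ with $U_s<u<U_{s+1}$ has positive asymptotic density almost surely. For each such $s$ there is a renewal in $(s,s+1)$. So the number of renewals grows linearly, which gives $\zeta<\infty$ and, by the law of large numbers, $\E_u\zeta<\infty$.
\end{proof}

We call $[0,\zeta]$ under $\PP_u$ a \emph{cycle at level $u$}. It consists of an upper phase $[0,\sigma]$, on which $U\ge u$, and a lower phase $(\sigma,\zeta)$, on which $U<u$. Put $\rho(u)=1/\E_u\zeta_u$. Formula \eqref{rice} below is a level-crossing identity of Rice type.

\begin{lemma}\label{lem:rep}
For $u>0$ and Borel functions $f,\varphi\ge0$,
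\begin{gather}
\E_\pi f=\rho(u)\,\E_u\int_0^\zeta f(\xi_t)\,dt,\label{cycle}\\
\pi(dh,du)=\frac{\rho(u)}{\gamma u}\,\PP_u(H_{\sigma_u}\in dh)\,du,\label{rice}\\
\rho(u)\,\E_u\int_0^\zeta\varphi(U_t)\,dL_t=\gamma\,\E_\pi[U\varphi(U)]=\int_0^\infty\varphi(w)\rho(w)\,dw.\label{bdry}
\end{gather}
If the first integral in \eqref{bdry} is restricted to $[0,\sigma]$, the last is restricted to $w>u$.
\end{lemma}

\begin{proof}
Identity \eqref{cycle} follows from the renewal reward theorem and (P2). Changing variables from $t$ to $U_t$ on each interval where $H>0$ gives
\[
\gamma\int_0^1f(\xi_t)U_t\,dt=\int_0^\infty\ \sum_{t\in[0,1):\,U_t=u,\ H_t>0}f(H_t,u)\ du .
\]
Fix $u$. By Lemma \ref{lem:cycle}, each cycle at level $u$ contains exactly one time with $U_t=u$ and $H_t>0$, namely the end of its upper phase. By the ergodic theorem, the stationary mean of the sum equals its long-run average per unit time, which is $\rho(u)\E_uf(H_\sigma,u)$. This proves \eqref{rice}.

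Finally, if $s<s'$ and $U_s=U_{s'}$, then
\begin{equation}\label{path}
\int_s^{s'}\varphi(U_t)\,dL_t=\gamma\int_s^{s'}U_t\varphi(U_t)\,dt .
\end{equation}
For continuous $\varphi$ this is the chain rule for a primitive of $\varphi$, and it extends to Borel $\varphi\ge0$ by a monotone class argument. Apply \eqref{path} on $[0,\zeta]$ or $[0,\sigma]$, and use \eqref{cycle} and \eqref{rice}.
\end{proof}

We will often take expectations in \eqref{ito} over part of a cycle. Since $\E_u\zeta<\infty$, the stochastic integral has mean zero whenever $\partial_hf$ is bounded along that part.

\section{Tail asymptotics for the gap}\label{sec:gap}

In this section we compute the law of $Y$, and then show that $U$ is small when $Y$ is large. We use cycles at level $m$. The first lemma is a decomposition of the kind known from storage theory \cite{KW}.

\begin{lemma}\label{lem:Y}
The function $(\kappa/\mu)\rho$ is a probability density. Let $\widehat U$ have this density, and let $\mathcal E$ be an independent exponential variable with rate $2\mu$. Under $\pi$, $Y$ has the law of $\mathcal E+\widehat U/\gamma$.
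\end{lemma}

\begin{proof}
Apply \eqref{ito} to $e^{i\omega Y}$ over a cycle, with $\omega\in\R\setminus\{0\}$. By \eqref{cycle} and \eqref{bdry}, after division by $i\omega$,
\[
\Big(\mu-\frac{i\omega}2\Big)\E_\pi e^{i\omega Y}=\kappa\int_0^\infty e^{i\omega w/\gamma}\rho(w)\,dw .
\]
Letting $\omega\to0$ gives $\int\rho=\mu/\kappa$. The identity then says that the characteristic functions agree.
\end{proof}

Let $\tau_x=\inf\{t\ge0:Y_t=x\}$ for $x>m/\gamma$. Fix $\theta>2\mu$ such that $\delta:=\gamma+\mu\theta-\theta^2/2$ is positive.

\begin{lemma}\label{lem:small}
For all $\eps>0$ and $x>m/\gamma$,
\[
\pi(Y>x,\ U\ge\eps)+\PP_m(\tau_x<\zeta,\ U_{\tau_x}\ge\eps)\le C\eps^{-1}e^{-\theta x}.
\]
\end{lemma}

\begin{proof}
The function $f(h,u)=ue^{\theta(h+u/\gamma)}$ satisfies $\A f=-\delta f$ and $Df(0,u)=(1+\kappa\theta u)e^{\theta u/\gamma}$. The state is bounded up to time $\tau_x$. Hence
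\[
\E_mf(\xi_{\tau_x\wedge\zeta})+\delta\,\E_m\int_0^{\tau_x\wedge\zeta}f(\xi_t)\,dt\le f(0,m)+\frac\gamma{\rho(m)}\,\E_\pi[U\,Df(0,U)],
\]
by \eqref{ito} and \eqref{bdry}. The right side is finite by (P3) and does not depend on $x$. Letting $x\to\infty$ in the second term and using \eqref{cycle} shows that $\E_\pi f<\infty$. Both bounds follow from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
By \eqref{bdry}, $C_H=\E e^{2\mu\widehat U/\gamma}$, and this is finite by (P3). By Lemma \ref{lem:Y},
\[
e^{2\mu x}\pi(Y>x)=\E\min\big(e^{2\mu x},e^{2\mu\widehat U/\gamma}\big)\uparrow C_H .
\]
Since $H\le Y$, the upper bound follows. For $\eps>0$,
\[
\pi(H>x)\ge\pi(Y>x+\eps/\gamma)-\pi(Y>x,\ U\ge\eps).
\]
So Lemma \ref{lem:small} gives $\liminf e^{2\mu x}\pi(H>x)\ge e^{-2\mu\eps/\gamma}C_H$. Let $\eps\downarrow0$.
\end{proof}

\section{Tail asymptotics for the velocity}\label{sec:vel}

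\subsection{Upper tail}

By \eqref{rice}, we need the asymptotics of $\rho(u)$ and of the law of $H_\sigma$ as $u\to\infty$. In this subsection we regard functions of the state as functions of $z=u-m-h$ and $h$, unless stated otherwise. In these coordinates
\begin{equation}\label{genz}
\A=\tfrac12(\partial_z-\partial_h)^2-k(z+h)\partial_z+(z+h-\gamma m)\partial_h,\qquad D=\partial_h .
\end{equation}
We start with an integrability estimate which already has the correct Gaussian exponent.

\begin{lemma}\label{lem:apriori}
$\E_\pi\big[e^{kZ^2}\big(H+(1+Z)^{-2}\big);\,Z\ge0\big]<\infty$.
\end{lemma}

\begin{proof}
For $\chi\in C^1_c(\R)$ let $f(z)=\int_0^ze^{kx^2}\chi(x)\,dx$. Then $Df=0$ and $\A f=e^{kz^2}(\chi'/2-kh\chi)$. Applying \eqref{ito} over a cycle gives
\[
\E_\pi\big[e^{kZ^2}\big(kH\chi(Z)-\chi'(Z)/2\big)\big]=0 .
\]
Take $\chi(z)=\chi_0(z)\chi_1(z/R)$. Here $\chi_0\in C^1$ vanishes on $(-\infty,-1]$ and equals $1+(1+z)^{-1}$ on $[0,\infty)$, while $\chi_1\in C^1$ is non-increasing, equals $1$ on $(-\infty,1]$ and vanishes on $[2,\infty)$. The contribution of $\{Z<0\}$ is finite and does not depend on $R$. For $z\ge0$ we have $\chi(z)\ge\chi_1(z/R)$ and $-\chi'(z)\ge(1+z)^{-2}\chi_1(z/R)$. Let $R\to\infty$.
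\end{proof}

Next we introduce the test function. For $z>0$ and $h\ge0$, put
\begin{equation}\label{F}
F(z,h)=z^{-\beta}\exp\{kz^2-Ah^2\},\qquad A=k^2/\ell .
\end{equation}
Let $z_0=\max\{1,1/(2\ell\mu)\}$ and $K_0=F(z_0,0)+1$. Choose a convex $C^2$ function $\psi$ which vanishes on $[0,K_0]$ and has $\psi'=1$ on $[K_0+1,\infty)$. Define $G=\psi(F)$ for $z\ge z_0$ and $G=0$ for $z<z_0$. The function $G$ is $C^2$, because it vanishes near $\{z=z_0\}$. It is non-decreasing in $z$ and non-increasing in $h$, and
\begin{equation}\label{Ggrowth}
G(y,0)\sim y^{-\beta}e^{ky^2}\qquad\text{as }y\to\infty .
\end{equation}

\begin{lemma}\label{lem:G}
We have $DG=0$ on $\{h=0\}$, $\A G\ge0$ everywhere, and
\begin{equation}\label{Cstar}
C_*:=\E_\pi[\A G]\in(0,\infty).
\end{equation}
Moreover, for $y>0$,
\begin{equation}\label{flux}
\rho(y+m)\,\big(G(y,0)-\E_{y+m}G(y-H_\sigma,H_\sigma)\big)=\E_\pi[\A G;\,N<y].
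\end{equation}
\end{lemma}

\begin{proof}
The boundary condition holds because $F$ is even in $h$. From \eqref{genz},
\begin{align*}
\frac{\A F}F&=\frac12\Big(2kz+2Ah-\frac\beta z\Big)^2+k-A+\frac\beta{2z^2}\\
&\qquad-k(z+h)\Big(2kz-\frac\beta z\Big)-2Ah(z+h-\gamma m).
\end{align*}
The terms in $z^2$ cancel. The coefficient of $zh$ is $2(\ell A-k^2)=0$, since $2k-1=\ell$. The constant term is $k(1-\beta)-A=0$, since $1-\beta=k/\ell$. These two cancellations dictate the values of $A$ and $\beta$. What remains is
\begin{equation}\label{AF}
\frac{\A F}F=\frac{2k^2\gamma^2}{\ell^2}\,h^2+\frac{k\gamma}\ell\Big(2\mu-\frac1{\ell z}\Big)h+\frac{\beta(\beta+1)}{2z^2}.
\end{equation}
All three terms are non-negative for $z\ge z_0$. Since $he^{-Ah^2}$ is bounded, we get
\[
0\le\A F\le Ce^{kz^2}(h+z^{-2})\qquad\text{for }z\ge z_0 .
\]
On this region,
\[
\A G=\psi'(F)\A F+\tfrac12\psi''(F)F^2\,(2kz+2Ah-\beta/z)^2\ge0 .
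\]
The last term is at most $C(z+h)^2$, because $\psi''$ has compact support. Lemma \ref{lem:apriori} and $\E_\pi N^2<\infty$ now give $C_*<\infty$.

The function $G$ and its derivatives are bounded on $\{z+h\le y\}$. Apply \eqref{ito} over the lower phase of a cycle at level $y+m$. In the coordinates $(z,h)$, this phase starts at $(y-H_\sigma,H_\sigma)$ and ends at $(y,0)$. Together with \eqref{cycle}, this proves \eqref{flux}. For large $y$ the left side of \eqref{flux} is positive, because $H_\sigma>0$. Hence $C_*>0$.
\end{proof}

We will see in \eqref{rhoasym} that this $C_*$ is the constant of Subsection \ref{mr2}. To extract $\rho$ from \eqref{flux}, we need the behavior of $H_\sigma$ at high levels.

\begin{lemma}\label{lem:scale}
As $y\to\infty$, the law of $yH_\sigma$ under $\PP_{y+m}$ converges weakly to that of a variable $H_*$ with values in $(0,\infty)$.
\end{lemma}

\begin{proof}
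Let $H^y_s=yH_{s/y^2}$ and $W^y_s=y(N_{s/y^2}-y)$. By Brownian scaling, these start from $0$ and solve
\begin{align*}
dH^y_s&=\Big(1-\frac{\gamma m}y+\frac{W^y_s}{y^2}\Big)ds-dB_s+dL^y_s,\\
dW^y_s&=-\gamma\Big(1+\frac my+\frac{W^y_s}{y^2}\Big)ds+dL^y_s,
\end{align*}
where $L^y$ is the reflection term for $H^y$. We realize all these systems with one Brownian motion $B$. The Skorohod map is Lipschitz, so Gronwall's lemma shows that $(H^y,W^y)$ converges almost surely, uniformly on compact sets, to
\[
H^\infty_s=s-B_s+L^\infty_s,\qquad W^\infty_s=L^\infty_s-\gamma s,\qquad\text{where }L^\infty_s=\sup_{r\le s}(B_r-r).
\]
Let $\sigma^y=\inf\{s:W^y_s<0\}$. The time $\sigma^\infty$ is finite, since $L^\infty$ is bounded. As in Lemma \ref{lem:cycle}, $H_*:=H^\infty_{\sigma^\infty}$ is positive. It suffices to prove that $\sigma^y\to\sigma^\infty$ almost surely.

For all large $y$, and for $y=\infty$, we have $W^y_s\ge\sup_{r\le s}B_r-2ks$ on $[0,1]$. So there is a random $s_0>0$ such that all these processes are positive on $(0,s_0]$.

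We claim that $W^\infty$ has no zero in $(0,\sigma^\infty)$. Let $\mathcal M$ be the countable set of minima of $W^\infty$ over closed intervals with rational endpoints. By Fubini's theorem, $\PP(-\eps\in\mathcal M)=0$ for almost every $\eps>0$. If $W^\infty$ hits $\eps$, then $H^\infty=0$ at the first such time, and the subsequent path of $W^\infty-\eps$ is a copy of $W^\infty$. A zero in $(0,\sigma^\infty)$ would make $-\eps$ a local minimum value of this copy for all small $\eps$. Letting $\eps\downarrow0$ along a sequence of non-exceptional values proves the claim.

The last two paragraphs and uniform convergence give $\liminf\sigma^y\ge\sigma^\infty$. Since $W^\infty$ takes negative values immediately after $\sigma^\infty$, also $\limsup\sigma^y\le\sigma^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vel}(a)]
The ratio $G(y-r/y,r/y)/G(y,0)$ lies in $[0,1]$, and it converges to $e^{-2kr}$ locally uniformly in $r\ge0$. By \eqref{Ggrowth} and Lemmas \ref{lem:G} and \ref{lem:scale},
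\begin{equation}\label{rho1}
\rho(y+m)\sim\frac{C_*}{1-\E e^{-2kH_*}}\,y^\beta e^{-ky^2}.
\end{equation}

It remains to identify $H_*$. We return to the coordinates $(h,w)$, where $w$ is the value of $U$. For $\theta>0$ let $s=(\theta^2/2+\mu\theta)/\gamma$ and $f(h,w)=w^se^{-\theta(h+w/\gamma)}$. Then $f$ and $\partial_hf$ are bounded, $\A f=0$, and $Df=(s/w-\kappa\theta)f$. Apply \eqref{ito} over the upper phase at level $u=y+m$. By Lemma \ref{lem:rep},
\[
\E_ue^{-\theta H_\sigma}=1+\int_u^\infty\Big(\frac sw-\kappa\theta\Big)\frac{f(0,w)}{f(0,u)}\,\frac{\rho(w)}{\rho(u)}\,dw .
\]
Fix $\vartheta\in(0,2)$ and set $\alpha=(\vartheta^2/2-\vartheta)/\gamma<0$. Take $\theta=\vartheta y$ and substitute $w=u+r/y$. As $y\to\infty$,
\[
\frac1y\Big(\frac sw-\kappa\theta\Big)\to\alpha-\vartheta,\qquad \frac{f(0,w)}{f(0,u)}\to e^{\alpha r},\qquad \frac{\rho(w)}{\rho(u)}\to e^{-2kr},
\]
where the last limit comes from \eqref{rho1}. For large $y$ the three quantities are bounded in absolute value by $C$, $1$ and $Ce^{-r}$ respectively. Dominated convergence gives
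\[
\E e^{-\vartheta H_*}=1+\frac{\alpha-\vartheta}{2k-\alpha}=\frac{2\gamma}{2\gamma+\vartheta},
\]
because $2\gamma(2k-\alpha)=(2k-\vartheta)(2\gamma+\vartheta)$. So $H_*$ is exponential with rate $2\gamma$, and $1-\E e^{-2kH_*}=k/\ell$. By \eqref{rice} and \eqref{rho1}, the density of $N$ satisfies
\begin{equation}\label{rhoasym}
\frac{\rho(y+m)}{\gamma(y+m)}\sim2kC_V\,y^{\beta-1}e^{-ky^2},\qquad\text{where }C_V=\frac{\ell C_*}{2\gamma k^2}.
\end{equation}
Integrating gives $\pi(N>y)\sim C_Vy^{\beta-2}e^{-ky^2}$. Since $N=V+g/k$ and $2-\beta=(2+3\gamma)/(1+2\gamma)$, this is the asserted tail. The conditional limit law follows from \eqref{rice} and Lemma \ref{lem:scale}.
\end{proof}

\subsection{Lower tail}

Small values of $U$ are produced by long excursions of $H$. Let $T_x$ be the time at which Brownian motion with drift $-\mu$, started from $x>0$, hits zero. Its density is
\[
q_t(x)=\frac{xe^{\mu x}}{\sqrt{2\pi t^3}}\,e^{-x^2/(2t)}e^{-\lambda_0t}.
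\]
For $t\in\R$ put $J(t,x)=\E(T_x-t)^+$. Then
\[
\partial_tJ=-\PP(T_x>t)=\tfrac12\partial_x^2J-\mu\,\partial_xJ,
\]
and $J=x/\mu-t$ for $t\le0$. Write $e(x)=xe^{\mu x}$. From $J(t,x)=\int_0^\infty r\,q_{t+r}(x)\,dr$ we obtain, for $t>0$,
\begin{equation}\label{J1}
t^{3/2}e^{\lambda_0t}J(t,x)\le\frac{e(x)}{\sqrt{2\pi}\,\lambda_0^2},\qquad\text{with equality in the limit }t\to\infty .
\end{equation}
We need one more estimate. Let $x\le1$ and $t>0$. Since $\partial_xq_s\le(1/x+\mu)q_s$, we have $\partial_xJ\le(1/x+\mu)J$. Since $e^{\lambda_0s}q_s(x)$ decreases in $s\ge1$, we have $J(t,x)\le(1+1/\lambda_0)\PP(T_x>t)$. Therefore
\begin{equation}\label{J2}
\partial_xJ(t,x)\le\frac{K_1}x\,\PP(T_x>t),\qquad K_1=(1+\mu)(1+1/\lambda_0).
\end{equation}

\begin{lemma}\label{lem:sandwich}
Let $K_2=kK_1+1/\gamma$ and $0<u<\eps<\min(m,1/K_2)$. With $t(w)=\gamma^{-1}\log(w/u)$,
\[
\E_\eps J\big(t(\eps),H_\sigma\big)\le\frac{\pi(U\le u)}{\rho(\eps)}\le\frac1{1-u/m}\,\E_\eps J\big(t(\eps),H_\sigma+K_2\eps\big).
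\]
\end{lemma}

\begin{proof}
By \eqref{cycle}, the middle term is the expected time spent in $\{U\le u\}$ during the lower phase at level $\eps$. We have $H_{\sigma+s}\ge H_\sigma-\mu s-(B_{\sigma+s}-B_\sigma)$. Until the right side hits zero, $U_{\sigma+s}=\eps e^{-\gamma s}$. This gives the lower bound.

For the upper bound, let
\[
f(h,w)=J\big(t(w),\,h+w/\gamma+kK_1\eps\big).
\]
The equation for $J$ gives $\A f=0$. On the boundary, with $x=w/\gamma+kK_1\eps$,
\[
Df(0,w)=\kappa\,\partial_xJ(t(w),x)-\frac{\PP(T_x>t(w))}{\gamma w}.
\]
If $u<w\le\eps$, then $x\le1$ and $\kappa K_1/x\le1/(\gamma\eps)\le1/(\gamma w)$, so $Df\le0$ by \eqref{J2}. If $w\le u$, then
\[
Df=\frac\kappa\mu-\frac1{\gamma w}\le-\frac{1-u/m}{\gamma w}.
\]
Thus $f(\xi_t)-\int_\sigma^tDf\,dL$ is a non-negative local martingale on $[\sigma,\zeta]$. Fatou's lemma yields
\[
\Big(1-\frac um\Big)\E_\eps\int_\sigma^\zeta\frac{\one_{\{U_t\le u\}}}{\gamma U_t}\,dL_t\le\E_\eps f(H_\sigma,\eps).
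\]
By \eqref{path}, the integral is the time spent in $\{U\le u\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vel}(b)]
Let $a=\lambda_0/\gamma=g^2/(2\gamma^3)$. Let $R_-$ and $R_+$ be the lower and upper limits of $u^{-a}(\log(1/u))^{3/2}\pi(U\le u)$ as $u\downarrow0$. Put
\[
b(\eps)=\frac{\gamma^{3/2}}{\sqrt{2\pi}\,\lambda_0^2}\,\eps^{-a}\rho(\eps),\qquad \eta=K_2\eps .
\]
Lemma \ref{lem:sandwich}, \eqref{J1} and Fatou's lemma give, for every small $\eps$,
\begin{equation}\label{Rpm}
0<b(\eps)\,\E_\eps e(H_\sigma)\le R_-\le R_+\le b(\eps)\,\E_\eps e(H_\sigma+\eta).
\end{equation}
Theorem \ref{thm:gap} implies $\E_\pi e(H)<\infty$. So by \eqref{rice}, the right side of \eqref{Rpm} is finite for almost every $\eps$, and $R_+<\infty$. It follows that
\[
\int_{u/2}^u\frac{\rho(w)}{\gamma w}\,dw\le\pi(U\le u)\le Cu^a
\]
for small $u$. Hence $b$ is bounded along some sequence $\eps_j\downarrow0$. Now $e(x+\eta)\le e^{\mu\eta}\big((1+\eta)e(x)+\eta e^\mu\big)$, so \eqref{Rpm} gives
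\[
R_+\le e^{\mu\eta}\big((1+\eta)R_-+\eta e^\mu b(\eps)\big).
\]
Taking $\eps=\eps_j\to0$ shows that $R_+=R_-$. This common value is $C_-$.
\end{proof}

\section{Path fluctuations}\label{sec:fluc}

We now prove Theorems \ref{thm:gumbel} and \ref{thm:test}. We use cycles at level $m$ and write $\bar\rho=\rho(m)$. The work lies in the following lemma; the passage from cycle maxima to running maxima is the standard one for regenerative processes (see \cite{rootzen}). Let $\bar N$ and $\bar H$ be the maxima of $N$ and $H$ over $[0,\zeta]$.

\begin{lemma}\label{lem:max}
As $x,y\to\infty$,
\begin{gather*}
\bar\rho\,\PP_m(\bar N\ge y)\sim C_*y^\beta e^{-ky^2},\qquad \bar\rho\,\PP_m(\bar H\ge x)\sim2\mu^2C_He^{-2\mu x},\\
\PP_m(\bar N\ge y,\ \bar H\ge x)=o(e^{-2\mu x}).
\end{gather*}
\end{lemma}

\begin{proof}
Let $\tau'_y$ be the first time that $N=y$. At this time $H=0$. The function $G$ vanishes at the renewal point, where $z=0$. So \eqref{ito}, Lemma \ref{lem:G} and monotone convergence give
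\[
G(y,0)\,\PP_m(\tau'_y<\zeta)=\E_m\int_0^{\tau'_y\wedge\zeta}\A G\,dt\to\frac{C_*}{\bar\rho}.
\]
With \eqref{Ggrowth}, this is the first claim.

The function $e^{2\mu Y}$ is annihilated by $\A$. Let $I_t=2\mu\kappa\int_0^te^{2\mu U_s/\gamma}dL_s$ be its boundary term. By \eqref{bdry} and Lemma \ref{lem:Y}, $\E_mI_\zeta=2\mu^2C_H/\bar\rho$. With $\tau_x$ as in Section \ref{sec:gap},
\[
\big(e^{2\mu x}-e^{2\mu m/\gamma}\big)\PP_m(\tau_x<\zeta)=\E_mI_{\tau_x\wedge\zeta}\to\frac{2\mu^2C_H}{\bar\rho}.
\]
For $\eps>0$ and $x'=x+\eps/\gamma$,
\[
\{\tau_{x'}<\zeta,\ U_{\tau_{x'}}<\eps\}\subset\{\bar H\ge x\}\subset\{\tau_x<\zeta\}.
\]
The second claim follows from Lemma \ref{lem:small} on letting $\eps\downarrow0$.

For the third claim we bound $\PP_m(\tau'_y<\zeta,\ \tau_x<\zeta)$. If $\tau_x\le\tau'_y<\zeta$, then $\tau_x$ lies in the upper phase, so $U_{\tau_x}\ge m$. By Lemma \ref{lem:small}, this has probability $O(e^{-\theta x})$ with $\theta>2\mu$. For the other order, apply \eqref{ito} to $e^{2\mu Y}$ between $\tau'_y$ and $\tau_x\wedge\zeta$, on the event $\{\tau'_y<\tau_x\wedge\zeta\}$:
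\[
e^{2\mu x}\,\PP_m(\tau'_y<\tau_x<\zeta)\le e^{2\mu(y+m)/\gamma}\,\PP_m(\tau'_y<\zeta)+\E_m[I_\zeta;\,\tau'_y<\zeta].
\]
The right side does not depend on $x$. It tends to zero as $y\to\infty$, by the first claim and dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gumbel}]
Fix $z,z'\in\R$, and define $y_t>0$ and $x_t$ for large $t$ by
\[
ky_t^2=\log t+\frac\beta2\log\frac{\log t}k+\log C_*+z,\qquad 2\mu x_t=\log t+\log(2\mu^2C_H)+z'.
\]
By Lemma \ref{lem:max},
\[
p_t:=\PP_m(\bar N\ge y_t\text{ or }\bar H\ge x_t)\sim\frac{e^{-z}+e^{-z'}}{\bar\rho\,t}.
\]
The path before the first renewal is almost surely bounded. For each $\eta\in(0,1)$, the number of cycles that meet $[0,t]$ lies strictly between $(1-\eta)\bar\rho t$ and $(1+\eta)\bar\rho t$ with probability tending to one. Hence $\PP(M^V_t<y_t,\ M^H_t<x_t)$ lies between $(1-p_t)^{(1+\eta)\bar\rho t}-o(1)$ and $(1-p_t)^{(1-\eta)\bar\rho t}+o(1)$. Letting $t\to\infty$ and then $\eta\downarrow0$ gives the limit $\exp(-e^{-z}-e^{-z'})$.
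\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Let $\bar N_n$ be the maximum of $N$ over the $n$th cycle. These variables are i.i.d. Almost surely, for all large $n$, the $n$th cycle is contained in $[n/(2\bar\rho),2n/\bar\rho]$. So the event in (a) implies that $\bar N_n>\phi(n/(2\bar\rho))$ infinitely often, and it is implied by $\bar N_n>\phi(2n/\bar\rho)$ infinitely often. The integrand in (a) is eventually non-increasing. Thus by Lemma \ref{lem:max}, for every $c>0$, the series $\sum_n\PP_m(\bar N>\phi(cn))$ converges exactly when the integral does. The two Borel--Cantelli lemmas prove (a), and (b) is proved in the same way. The upper limits follow by taking $k\phi(t)^2$ in (a), and $2\mu\phi(t)$ in (b), equal to $\log t+c\log\log t$ for large $t$.
\end{proof}

\section{Rate of convergence to stationarity}\label{sec:rate}

\begin{proof}[Proof of Theorem \ref{thm:rate}(a)]
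Since $U_t\ge U_0e^{-\gamma t}$, the total variation distance is at least $\pi(U<U_0e^{-\gamma t})$. By Theorem \ref{thm:vel}(b), this is asymptotic to a positive multiple of $t^{-3/2}e^{-\lambda_0t}$.
\end{proof}

For part (b) we compare with the system without gravity. We fix $\gamma$, let $\mu\ge0$ vary, and show it as a superscript in $\PP^\mu$ and $\E^\mu$. All cycles are at level $1$. The first paragraph of the proof of Lemma \ref{lem:cycle} applies to $\mu=0$ as well. The solution of \eqref{system} depends on $\mu$ only through the driving process $B_t+\mu t=Y_0-Y_t+\kappa L_t$. By the Cameron--Martin formula, on the events up to time $\zeta$ that are contained in $\{\zeta<\infty\}$,
\begin{equation}\label{CM}
\frac{d\PP^\mu}{d\PP^0}=\exp\big\{\mu(Y_0-1/\gamma+\kappa L_\zeta)-\mu^2\zeta/2\big\}.
\end{equation}

\begin{lemma}\label{lem:zero}
Under $\PP^0$, $\zeta$ is almost surely finite from every initial state. There is $\theta_0=\theta_0(\gamma)>0$ such that $\sup_{\xi_0}\E^0_{\xi_0}e^{2\theta_0\kappa L_\zeta}<\infty$. For every $\mu\ge0$, the law of $\zeta$ under $\PP^\mu_1$ has a density.
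\end{lemma}

\begin{proof}
Let $\mu=0$. Before $\sigma$ we have $U\ge1$, so (P1) gives $L_t\le\sup_{s\ge0}(B_s-s)$, which is an exponential variable with rate $2$. We also have $1\le U_t\le U_0-\gamma t+L_t$ before $\sigma$. Hence $\sigma<\infty$, and $L_\sigma$ has an exponential tail uniformly in $\xi_0$.

Since $\kappa L_t\ge B_t-Y_0$, the process $L$ is unbounded. Let $s_j=\inf\{t:L_t>L_\sigma+j(k+1)\}$ for $j\ge0$. These are finite stopping times, and $Z_{s_j}=U_{s_j}>0$. On $[\sigma,\zeta]$ we have $U\le1$, so $L$ grows there by at most $k$ over any interval of length at most one. Thus $s_{j+1}<\zeta$ implies $s_j+1<\zeta$, and then
\[
1>Z_{s_j+1}>-k+B_{s_j+1}-B_{s_j}.
\]
Therefore $\PP^0(s_{j+1}<\zeta)\le\PP^0(s_j<\zeta)\,\PP(B_1<k+1)$. So $\zeta<\infty$, and $L_\zeta-L_\sigma$ has an exponential tail uniformly in $\xi_0$. The Cauchy--Schwarz inequality gives the exponential moment.

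For the last claim we argue as in \cite[Lemma 6.1]{BB}. After $\sigma$, the process $U-H$ starts from $1-H_\sigma<1$, and it first hits $1$ at time $\zeta$. Until then it is a Brownian motion with the bounded drift $\mu-kU$. By Girsanov's theorem, $\zeta-\sigma$ has a density conditionally on the path up to $\sigma$.
\end{proof}

\begin{lemma}\label{lem:roots}
There is $\mu_0(\gamma)>0$ such that the following hold for $0<\mu\le\mu_0(\gamma)$. First, $\E^\mu_{\xi_0}e^{\lambda_0\zeta}\le Ce^{\mu Y_0}$ for every $\xi_0$. Second, $\lambda=0$ is the only solution of $\E^\mu_1e^{\lambda\zeta}=1$ with $\Re\lambda\le\lambda_0$.
\end{lemma}

\begin{proof}
Take $\mu<\theta_0$. The first claim follows from \eqref{CM} and Lemma \ref{lem:zero}. Put $\Lambda=\kappa L_\zeta$, and for complex $s,\eta$ with $\Re s\ge0$ and $|\eta|<\theta_0$ define
\[
\Phi(s,\eta)=\E^0_1e^{-s\zeta+\eta\Lambda}.
\]
This function does not depend on $g$. By \eqref{CM}, $\E^\mu_1e^{\lambda\zeta}=\Phi(\lambda_0-\lambda,\mu)$. Taking $\lambda=0$ shows that $\Phi(\eta^2/2,\eta)=1$ for all real $\eta\in(0,\theta_0)$. By analytic continuation and continuity, $\Phi(s,\sqrt{2s})=1$ whenever $\Re s\ge0$ and $|s|<\theta_0^2/2$, where the square root is the principal one. For such $s$,
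\[
\Phi(s,\mu)-1=(\mu-\sqrt{2s})\;\E^0_1\Big[\Lambda e^{-s\zeta}\int_0^1e^{(r\mu+(1-r)\sqrt{2s})\Lambda}\,dr\Big].
\]
As $(s,\mu)\to(0,0)$, the expectation tends to $\E^0_1\Lambda$, which is positive by \eqref{path}. So there is $s_1>0$ such that, for all small $\mu$, the equation $\Phi(s,\mu)=1$ with $\Re s\ge0$ and $|s|\le s_1$ forces $s=\mu^2/2$.

Since $\zeta$ has a density, the Riemann--Lebesgue lemma and compactness give
\[
\sup\{|\Phi(s,0)|:\Re s\ge0,\ |s|\ge s_1\}<1 .
\]
Moreover $|\Phi(s,\mu)-\Phi(s,0)|\le\E^0_1(e^{\mu\Lambda}-1)$, which tends to $0$ as $\mu\downarrow0$. So for small $\mu$ there is no solution with $|s|\ge s_1$.
\end{proof}

The last step is the Banach algebra approach to the renewal theorem; see \cite{sgibnev} for general results of this kind. Write $\hat w(\lambda)=\int_0^\infty e^{\lambda t}w(t)\,dt$, and let $\mathcal L$ be the space of $w$ with $\int_0^\infty e^{\lambda_0t}|w(t)|\,dt<\infty$. We use the Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS} in the following shifted form: if $w\in\mathcal L$ and $1+\hat w$ has no zero in $\{\Re\lambda\le\lambda_0\}$, then $(1+\hat w)^{-1}=1+\hat r$ for some $r\in\mathcal L$.

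\begin{proof}[Proof of Theorem \ref{thm:rate}(b)]
Take $g_0(\gamma)=\gamma\mu_0(\gamma)$ and drop the superscript $\mu$. Let $p$ be the density of $\zeta$ under $\PP_1$, and let $Q(t)=\PP_1(\zeta>t)$. By Lemma \ref{lem:roots}, both belong to $\mathcal L$, and $Q(t)\le Ce^{-\lambda_0t}$. We have $\hat p=1+\lambda\hat Q$. With $b=\lambda_0+1$, the function
\[
1-\hat p+b\hat Q=(b-\lambda)\hat Q
\]
has no zero in $\{\Re\lambda\le\lambda_0\}$, by Lemma \ref{lem:roots} and because $\hat Q(0)=1/\rho(1)$. Write its reciprocal as $1+\hat r$ with $r\in\mathcal L$. Then
\[
\frac1{1-\hat p}=\Big(1-\frac b\lambda\Big)(1+\hat r)\quad\text{for }\Re\lambda<0,\qquad b\,(1+\hat r(0))=\rho(1).
\]
Inverting the transform shows that the renewal measure $\sum_{n\ge0}p^{*n}$ equals $\rho(1)\,dt+\Delta(dt)$, where
\[
\Delta(dt)=\delta_0(dt)+\Big(r(t)-b\int_t^\infty r(s)\,ds\Big)dt,\qquad \int e^{\lambda_0t}|\Delta|(dt)<\infty .
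\]
For a Borel set $E$ let $z_E(t)=\PP_1(\xi_t\in E,\ \zeta>t)\le Q(t)$. The renewal equation and \eqref{cycle} give
\[
\big|\PP_1(\xi_t\in E)-\pi(E)\big|=\Big|\int_{[0,t]}z_E(t-s)\,\Delta(ds)-\rho(1)\int_t^\infty z_E(s)\,ds\Big|\le Ce^{-\lambda_0t},
\]
uniformly in $E$. For a general initial state, the strong Markov property at $\zeta$ yields
\[
\|P^t(\xi_0,\cdot)-\pi\|_{TV}\le\PP_{\xi_0}(\zeta>t)+C\,\E_{\xi_0}\big[e^{-\lambda_0(t-\zeta)};\,\zeta\le t\big]\le Ce^{-\lambda_0t}\,\E_{\xi_0}e^{\lambda_0\zeta}.
\]
The first part of Lemma \ref{lem:roots} completes the proof.
\end{proof}

\end{document}
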